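\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{alltt}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\greedy}{\textsc{Greedy}\xspace}
\newcommand{\safegreedy}{\textsc{SafeGreedy}\xspace}
\newcommand{\pairgreedy}{\textsc{PairGreedy}\xspace}
\newcommand{\inlineheading}[1]{\smallskip\textbf{#1}}

\title{\large Optimal Tie-Breaking For Minimum Degree Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \greedy heuristic for Maximum Independent Set keeps picking a node of minimum degree and deleting it together with its neighbors. Halld\'orsson and Yoshihara asked in 1995 how good \greedy becomes if ties are broken well. The answer was known for degrees at most three. We show that for every degree bound $\Delta\geq4$ the best possible approximation ratio is exactly $\lfloor(\Delta+1)^2/3\rfloor/(\Delta+1)$. It is attained by efficient rules, a deterministic one for $\Delta\geq5$ and a randomized one for $\Delta=4$.

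For $\Delta\geq11$, even breaking ties uniformly at random is optimal.
\\[.4\baselineskip]
{\bf Keywords:} independent set, greedy, approximation, tie-breaking.
\end{abstract}

\section{Introduction}

The \textbf{Maximum Independent Set} Problem asks for a largest set of pairwise non-adjacent nodes in a graph $G$. We write $\alpha(G)$ for the size of such a set, $n$ for the number of nodes and $\Delta$ for an upper bound on the degrees. An algorithm has approximation ratio $r\geq1$ if its output always has (expected) size at least $\alpha(G)/r$.

The problem is NP-hard already for $\Delta=3$. Local search achieves ratio $\frac{\Delta+3}{5}+\varepsilon$, with a polynomial running time of very high degree \cite{BF}, and semidefinite programming achieves a ratio sublinear in $\Delta$ \cite{Hal}. We do not compete with these methods, nor with extensions of the greedy strategy such as \cite{LT}. Our subject is the exact power of the minimum degree strategy itself.

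\begin{figure}
\centering
\begin{minipage}{.8\textwidth}
\footnotesize
\begin{alltt}
while the graph has a node:
   let the tie-breaking rule choose a node \(v\) of minimum degree
   add \(v\) to the solution
   delete \(v\) and its neighbors
\end{alltt}
\end{minipage}
\caption{The \greedy algorithm}
\label{fig:greedy}
\end{figure}

\inlineheading{\greedy.}
The algorithm is shown in Figure~\ref{fig:greedy}. Halld\'orsson and Radhakrishnan \cite{HR} proved that it has ratio $\frac{\Delta+2}{3}$, no matter how ties are broken. Better ratios hold on interval graphs, for both adversarial \cite{CFKLM} and favorable \cite{Zhao} tie-breaking.

\inlineheading{Tie-Breaking.}
Halld\'orsson and Yoshihara \cite{HY} asked what can be gained from an efficiently computable tie-breaking rule, also called \emph{advice}. For $\Delta=3$ they gave a rule with ratio $\frac32$ and showed that not even an oracle beats $\frac54$. Krysta, Mari and Zhi \cite{KMZ} closed this gap 25 years later with a rule of ratio $\frac54$. For $\Delta\geq4$ the question remained open, and for $\Delta\geq5$ we know of no rule that was shown to beat $\frac{\Delta+2}{3}$.\footnote{We recall a ratio of $\frac95$ for $\Delta=4$ from the same line of work, but could not confirm a reference. Our result improves on this value as well.}

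\inlineheading{Inapproximability.}
Krysta et al.\ \cite{KMZ} proved that every rule, efficient or not, has ratio at least $\frac{\Delta+1}{3}-O(\frac1\Delta)$. An efficient rule cannot simply follow a best run of \greedy. Finding such a run is NP-hard \cite{BTY}, and it is even hard to approximate its size within $\frac{\Delta+1}{3}-O(\frac1\Delta)-O(\frac1n)$ \cite{KMZ}.

\inlineheading{Contributions.}
We answer the question of Halld\'orsson and Yoshihara for all remaining degree bounds. The optimal ratio is
\[
\rho(\Delta)=\frac{\lfloor(\Delta+1)^2/3\rfloor}{\Delta+1}\,.
\]
This formula also gives the known value $\rho(3)=\frac54$. The next values are as follows.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|ccccc}
$\Delta$ & 4 & 5 & 6 & 7 & 8\\\hline
guarantee of \cite{HR} & $2$ & $7/3$ & $8/3$ & $3$ & $10/3$\\
$\rho(\Delta)$ & $8/5$ & $2$ & $16/7$ & $21/8$ & $3$
\end{tabular}
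\end{center}

For $\Delta\geq5$ we attain $\rho(\Delta)$ with a deterministic rule, which does not depend on $\Delta$ and needs total time $\Delta^{O(1)}n\log n$. For $\Delta\geq11$ we show that uniformly random tie-breaking attains $\rho(\Delta)$, too.

\smallskip

For $\Delta=4$ our rule is randomized. It runs in polynomial time and attains $\frac85$ in expectation, and with high probability after repetition.

\smallskip

No rule beats $\rho(\Delta)$, whatever its running time or use of randomness.

\inlineheading{Techniques.}
We carry over the charging idea that Besser \cite{Bes} developed for minimum degree matching (see also \cite{BP}). There, a poor step drives the degree of some node below the previous minimum. The minimum degree rule then forces a cheap step, which \emph{donates} its savings to the poor one. For independent sets the donation may arrive many steps later, and most poor steps force no donation at all. Our main technical contribution is to show that the latter steps can always be avoided without knowing the optimum.

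Our potential is a form of the ``loan and debt'' accounting of \cite{KMZ}, which in turn builds on the edge count of \cite{HR}. For $\Delta=4$ we prefer simplicial nodes, as in \cite{HY}, and keep track of components that are one unit short, as in \cite{KMZ}. The hard instances are chains of cliques and independent sets like those of \cite{HR,KMZ}. We claim no novelty for this construction and include it to certify the exact constant.

\inlineheading{Overview.}
Section~\ref{sect:charging} sets up the charging scheme. Section~\ref{sect:random} treats random tie-breaking for $\Delta\geq11$. The rules for $\Delta\geq5$ and for $\Delta=4$ are analyzed in Sections~\ref{sect:five} and~\ref{sect:four}. Section~\ref{sect:hard} contains the hard instances.

\section{The Charging Scheme}
\label{sect:charging}

All graphs are finite and simple and have degrees at most $\Delta$, where $\Delta\geq4$. We set
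\[
D=\Delta+1\qquad\text{and}\qquad C=\lfloor D^2/3\rfloor\,,\qquad\text{so that}\qquad\rho(\Delta)=C/D\,.
\]
Degrees $\deg(x)$ and neighborhoods $N(x)$ and $N[x]=N(x)\cup\{x\}$ refer to the current graph $H$. Its minimum degree is denoted by $d$, and the nodes of degree $d$ are the \emph{candidates}. The \emph{step at} a candidate $v$ deletes $N[v]$, and $v$ is its \emph{root}. An edge with exactly one end in $N[v]$ is an \emph{outer edge} of the step. We think of it as starting inside $N[v]$ and ending outside.

\inlineheading{Colorings and Costs.}
A \emph{coloring} of $H$ makes the nodes of some independent set \emph{black} and all other nodes \emph{white}. Nodes keep their colors during a run, and the algorithm does not know the colors. A black node has \emph{cost} $D$ and a white node $x$ has cost $\Delta-\deg(x)$. Let $\Phi(H)$ be the total cost. Each step has a budget of $C$, and the \emph{balance} of the step at $v$ is
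\[
\sigma=C-\big(\Phi(H)-\Phi(H-N[v])\big)\,.
\]
If a run on $G$ has $g$ steps, its balances add up to $Cg-\Phi(G)$. If a maximum independent set is black, then $\Phi(G)\geq D\,\alpha(G)$. So a rule has ratio $\rho(\Delta)$ provided that the (expected) sum of its balances is non-negative for every coloring.

\subsection{Balance Bounds}

Consider the step at $v$. Let $S$ and $W$ be the sets of black and white nodes in $N[v]$, and put
\[
k=|S|\,,\qquad w=|W|\,,\qquad z=\Delta-d\,.
\]
Then $k+w=d+1$ and $k+w+z=D$. We use three more quantities.
\begin{itemize}[noitemsep]
\item The \emph{excess} of $v$ is $X=X(v)=\sum_{x\in N(v)}(\deg(x)-d)$. It does not depend on the coloring. We write $X=X_S+X_W$ for the contributions of $S$ and $W$.
\item $M$ is the number of non-adjacent pairs in $S\times W$.
\item $e$ is the number of outer edges with two white ends.
\end{itemize}

\begin{lemma}
\label{lem:balance}
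Exactly $k(k-1)+X_S+M+e$ outer edges end in white nodes, and
\begin{equation}
\label{eq:sigma}
\sigma=C-(kw+kz+wz)-k+X+M+e\,.
\end{equation}
\end{lemma}
\begin{proof}
The degrees in $S$ add up to $kd+X_S$, and $kw-M$ edges join $S$ with $W$. So $k(k-1)+X_S+M$ outer edges start in $S$, and all of them end in white nodes. This gives the first statement.

The deleted nodes have cost $Dk+wz-X_W$, and each outer edge ending in a white node raises the cost of that node by one. Hence $\Phi$ drops by $Dk+wz-k(k-1)-X-M-e$. Now substitute $D=k+w+z$.
\qed
\end{proof}

Three integers with sum $D$ satisfy $kw+kz+wz\leq C$. So \eqref{eq:sigma} gives $\sigma\geq X-k$. Every black node in $N[v]$ that is not a candidate contributes to $X$, and therefore
\begin{equation}
\label{eq:ties}
\sigma\geq-(\text{number of black candidates in }N[v])\,.
\end{equation}
Thus only ties cause negative balances. To separate the role of $\Delta$ from the local structure, let
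\[
A_d=\lfloor(d+1)^2/4\rfloor\qquad\text{and}\qquad s_d=C-(d+1)(\Delta-d)-A_d\,.
\]
We have $kw\leq A_d$, and \eqref{eq:sigma} becomes
\begin{equation}
\label{eq:split}
\sigma=s_d+(A_d-kw)-k+X+M+e\,.
\end{equation}

\subsection{Preparations}

\begin{lemma}
\label{lem:numbers}
\begin{enumerate}[label=\alph*),noitemsep]
\item We have $s_d\geq0$. If $\Delta\geq5$ and $d\leq2$, then $s_d\geq1$.
\item We have $A_d=d$ for $d\leq2$, and $A_d\geq d+1$ for $d\geq3$.
\item The number $2d-A_d$ is $2$ for $d\in\{2,3,4\}$, is $1$ for $d\in\{1,5\}$, and is at most $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d+1$ is split into $k+w$ as evenly as possible, then $(d+1)z+A_d=kw+kz+wz\leq C$. For $d=0,1,2$ the left side is $D-1$, $2D-3$ and $3D-7$. For $D\geq6$ all three are smaller than $3D-6$, and $3D-6\leq C$ because $(D-3)(D-6)\geq0$. This proves a). For b) and c), note that $A_0,\dots,A_6$ are $0,1,2,4,6,9,12$ and that all later increments exceed two.
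\qed
\end{proof}

\begin{lemma}
\label{lem:regular}
If all candidates have excess zero, then the component $K$ of any candidate is $d$-regular. After a step in $K$, and until $K$ is used up, all candidates lie in $K$ and have degree less than $d$.
\end{lemma}
\begin{proof}
Neighbors of candidates are candidates, so $K$ is $d$-regular. As $K$ is connected, each non-empty proper induced subgraph of $K$ has a node of degree less than $d$. Degrees outside $K$ remain at least $d$.
\qed
\end{proof}

\section{Maximum Degree $\Delta\geq11$}
\label{sect:random}

For large degree bounds it is enough to transfer funds between adjacent candidates.

\begin{theorem}
\label{thm:random}
For $\Delta\geq11$, \greedy has approximation ratio $\rho(\Delta)$ if each root is chosen uniformly at random among the candidates.
\end{theorem}
\begin{proof}
Fix the current graph and a coloring, and give each candidate the balance of the step at it. Each black candidate now transfers one unit to each adjacent candidate. By \eqref{eq:ties}, white candidates end up with a non-negative amount. A black candidate has $k=1$ and $w=d$, so by \eqref{eq:sigma} it starts with at least $C-D-dz$. It pays at most $d$ units and keeps at least
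\[
C-D-d(D-d)\;\geq\;\lfloor D^2/3\rfloor-\lfloor D+D^2/4\rfloor\;\geq\;0\,,
\]
where we use $D\geq12$. Hence every step has non-negative expected balance.
\qed
\end{proof}

\section{Maximum Degree $\Delta\geq5$}
\label{sect:five}

Our main result concerns the rule \safegreedy, which is defined in Figure~\ref{fig:safe} below.

\begin{theorem}
\label{thm:five}
For $\Delta\geq5$, the deterministic algorithm \safegreedy has approximation ratio $\rho(\Delta)$. It runs in time $\Delta^{O(1)}n\log n$.
\end{theorem}

\paragraph{Organization of the Proof.}
In Section~\ref{sect:safe} we define \emph{safe} candidates, whose balance is non-negative for every coloring. In Section~\ref{sect:stuck} we describe the graphs without a safe candidate and state the rule. In such graphs a step may lose one unit, and Section~\ref{sect:donation} finds a donation for it. Section~\ref{sect:total} adds up the balances.

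\subsection{Safe Candidates}
\label{sect:safe}

Let $v$ be a candidate and let $S\subseteq N[v]$ be independent. Define $W=N[v]\setminus S$ and $k,w,M$ as before. Let $f$ be the number of outer edges that start in $W$ and end in a neighbor of some node of $S$. If $S$ is the black part of $N[v]$, then these edges have two white ends, so $e\geq f$.

\begin{definition}
The set $S$ is a \emph{witness against} $v$ if
\begin{equation}
\label{eq:witness}
X(v)+M+f+(A_d-kw)\leq k-1\,.
\end{equation}
A candidate is \emph{safe} if there is no witness against it. A \emph{pivot} of a witness $S$ is a candidate in $S$ that is adjacent to all of $W$.
\end{definition}

By \eqref{eq:split}, a step has negative balance only if the black part of $N[v]$ is a witness. Every witness has a pivot, since each node of $S$ that is not a pivot contributes to $X+M$, and $X+M<k$. A pivot $u$ determines its witness as $S=N[v]\setminus N(u)$. So to test whether $v$ is safe it suffices to try $d+1$ sets.

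We note two consequences of \eqref{eq:witness} and Lemma~\ref{lem:numbers}.
\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item If $d\geq3$ or $X(v)\geq1$, then every witness against $v$ has $k\geq2$, and hence $v\in W$.
\item A witness with $k\geq2$ and $w=1$ equals $N(v)$, and then $X(v)<2d-A_d$.
\end{enumerate}

A witness forces $N[v]$ to contain almost all edges between $S$ and $W$, and it leaves few edges between $W$ and the other neighbors of its pivot. The next lemma shows that the pivot can then hardly have a witness of its own.

\begin{lemma}
\label{lem:pivot}
Let $S$ be a witness against $v$ with $k,w\geq2$, and let $u$ be a pivot of $S$. Let $S'$ be a witness against $u$, with parameters $k'$ and $w'$, and set $t=k'-k$. Then $0\leq t\leq w-2$, $\,|S'\cap W|=t+1$, and
\begin{equation}
\label{eq:pivot}
X(v)+X(u)+(A_d-kw)+(A_d-k'w')+(k-1)(w-2-t)\leq t\,.
\end{equation}
\end{lemma}
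\begin{proof}
Let $W',M',f'$ belong to $S'$. Since $d\geq3$, (W1) gives $v\in W$ and $u\in W'$. We have $N(u)=W\cup O$, where $O$ consists of $d-w=k-1$ nodes outside $N[v]$. Put $a=|S'\cap W|$ and $b=|S'\cap O|$, so that $k'=a+b$.

If $a=0$, then $v$ lies in $W'$ and has no neighbor in $S'$. This gives $M'\geq k'$, contrary to \eqref{eq:witness}. Also $a\neq w$, because $v$ is adjacent to the other nodes of $W$. Hence $1\leq a\leq w-1$.

Consider a pair $(x,o)\in W\times O$ with exactly one node in $S'$. If $x$ and $o$ are not adjacent, the pair is counted in $M'$. If they are adjacent, the edge is counted in $f$, as $o$ is a neighbor of $u\in S$. Therefore
\[
M'+f\geq a(k-1-b)+b(w-a)\,.
\]
Next fix $x\in W\cap S'$ and $x'\in W\setminus S'$. Each $s\in S\setminus\{u\}$ lies outside $N[u]$. If $s$ is adjacent to both $x$ and $x'$, then the edge $\{x',s\}$ is counted in $f'$. Otherwise $s$ contributes to $M$. Therefore
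\[
M+f'\geq k-1\,.
\]
We add the inequalities \eqref{eq:witness} for $S$ and $S'$ and insert both bounds:
\[
X(v)+X(u)+(A_d-kw)+(A_d-k'w')+a(k-1-b)+b(w-a)\leq a+b-1\,.
\]
If $b\leq k-2$, the left side is at least $a+b$. So $b=k-1$ and $t=a-1$, and all statements follow.
\qed
\end{proof}

\subsection{Graphs Without a Safe Candidate}
\label{sect:stuck}

\begin{lemma}
\label{lem:stuck}
Assume that no candidate is safe.
\begin{enumerate}[label=\alph*),noitemsep,topsep=0mm]
\item We have $d\leq5$.
\item Let $v$ be a candidate with $X(v)\geq1$. Then $X(v)=1$, $\,d\in\{2,3,4\}$, and $N(v)$ is the only witness against $v$. In particular, $v$ lies in no triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove a). If $d\geq6$, then all witnesses have $k,w\geq2$ by (W1) and (W2). Apply Lemma~\ref{lem:pivot} to a witness whose size $k$ is largest over all candidates. Then $t=0$, and \eqref{eq:pivot} yields $w=2$ and $A_d=kw=2d-2$. This contradicts Lemma~\ref{lem:numbers}c).

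We prove b). Let $S$ be any witness against $v$. By (W1), (W2) and Lemma~\ref{lem:numbers}c) it suffices to exclude $w\geq2$. So assume $w\geq2$, and take $u$, $S'$ and $t$ as in Lemma~\ref{lem:pivot}. We have $A_d-kw\geq((k-w)^2-1)/4$, and likewise for $S'$. Since $k'-w'$ and $k-w$ differ by $2t$, we get
\[
(A_d-kw)+(A_d-k'w')\geq(t^2-1)/2\,.
\]
With $X(v)\geq1$, inequality \eqref{eq:pivot} now gives $(t-1)^2\leq0$. So $t=1$, and all terms on the left of \eqref{eq:pivot} other than $X(v)$ vanish. That is, $X(u)=0$, $\,w=3$, and $3k=k'w'=2(k+1)$. Hence $k=2$, $\,k'=3$ and $w'=2$.

Write $S=\{u,s\}$. As $X(u)=0$, all nodes of $W$ have degree $d$. So $X(v)\geq1$ means $\deg(s)>d$. By \eqref{eq:witness} we have $M=0$, so $s$ is adjacent to all of $W$. The independent set $S'$ contains two of the three nodes of $W$, hence it does not contain $v$, and $W'=\{u,v\}$.

Take $x\in S'\cap W$. Then $x$ is a pivot of $S'$, and $X(x)\geq1$ since $x$ is adjacent to $s$. But $x$ is not safe, so Lemma~\ref{lem:pivot} applies to the witness $S'$ with pivot $x$. It gives $X(x)\leq w'-2=0$, a contradiction.
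\qed
\end{proof}

The rule is given in Figure~\ref{fig:safe}. All remaining freedom is resolved by a fixed order of the nodes. Thus the next root depends only on the components that contain candidates.

\begin{figure}[htbp]
\centering
\begin{minipage}{.85\textwidth}
\footnotesize
\begin{alltt}
if some candidate is safe:
   choose it                                    (safe step)
else if some candidate has positive excess:
   choose it                                    (risky step)
else:
   take a candidate \(v\) and its component \(K\)
   for each \(x\in{}N[v]\) simulate SafeGreedy on \(K-N[x]\)
   choose the \(x\) with the longest simulated run  (regular step)
\end{alltt}
\end{minipage}
\caption{How \safegreedy chooses the next root}
\label{fig:safe}
\end{figure}

\subsection{Donations to Risky Steps}
\label{sect:donation}

\begin{lemma}
\label{lem:donation}
Let $\Delta\geq5$. If a risky step has negative balance, then its balance is $-1$. It is followed by zero or more steps of balance $0$, and then by a step of balance at least $1$.
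\end{lemma}
\begin{proof}
Let $H$ be the graph before the risky step, $d$ its minimum degree and $v$ the root. The black part of $N[v]$ is a witness. By Lemma~\ref{lem:stuck} it equals $N(v)$, and $X(v)=1$ and $d\in\{2,3,4\}$. So \eqref{eq:split} gives $\sigma=s_d+A_d-2d+1=s_d-1$. Hence $\sigma=-1$ and $s_d=0$, which implies $d\in\{3,4\}$.

We follow the run for as long as this invariant holds:
\begin{enumerate}[label=($*$),leftmargin=3em]
\item Some node has degree less than $d$, and every remaining black node has the same degree as in $H$.
\end{enumerate}

The invariant holds after the risky step. All its outer edges start in black nodes, so no remaining black node loses a neighbor. Since $X(v)=1$, the root has a neighbor $u$ of degree $d$. By Lemma~\ref{lem:stuck} we have $X(u)\leq1$, so one of the $d-1\geq2$ other neighbors of $u$ has degree $d$. This node is not in $N[v]$, and its degree drops.

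Now consider a step that starts under ($*$), with a root of degree $j<d$. The root is white, and each of its $k$ black neighbors has degree larger than $j$. So all terms in
\[
\sigma=s_j+(A_j-kw)+(X-k)+M+e
\]
are non-negative. Suppose that they all vanish. Lemma~\ref{lem:numbers}a) gives $j=3$ and $d=4$. Then $k=w=2$ and $M=0$, the two black nodes have degree four, and the two white nodes have degree three. The white nodes therefore have no outer edges, and the remaining black nodes keep their degrees.

Let $b$ be one of the two deleted black nodes. In $H$ it is a candidate and lies in a triangle, so it has excess zero in $H$ by Lemma~\ref{lem:stuck}. The outer edges of $b$ thus end in nodes that had degree four in $H$, and these nodes now have degree at most three. So ($*$) holds again.

The empty graph violates ($*$). Hence a step of positive balance must occur.
\qed
\end{proof}

\subsection{All Runs Are Balanced}
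\label{sect:total}

Let $g(H)$ be the number of steps of \safegreedy on $H$. The next lemma yields the ratio claimed in Theorem~\ref{thm:five}.

\begin{lemma}
\label{lem:total}
For $\Delta\geq5$ we have $C\cdot g(H)\geq\Phi(H)$ for each graph $H$ and each coloring.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. The empty graph is trivial. If the first step is safe or risky, then by Lemma~\ref{lem:donation} some non-empty initial part of the run has non-negative total balance. We apply the induction hypothesis to the graph left by this part.

Now let the first step be regular, with $v$ and $K$ as in Figure~\ref{fig:safe}. By Lemma~\ref{lem:regular},
\[
g(H)=\max_{x\in N[v]}\big(1+g(K-N[x])\big)+g(H-K)\,.
\]
Let $x$ be a black node of $N[v]$ if there is one, and let $x=v$ otherwise. The step at $x$ has $k\leq1$. For $k=0$ its balance is non-negative by \eqref{eq:ties}. For $k=1$ its balance is at least $s_d+A_d-d-1$, which is non-negative by Lemma~\ref{lem:numbers}. By induction,
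\[
C\big(1+g(K-N[x])\big)\geq C+\Phi(K-N[x])\geq\Phi(K)
\]
and $C\cdot g(H-K)\geq\Phi(H-K)$.
\qed
\end{proof}

It remains to bound the running time. Safety and excess of a candidate depend only on the nodes within distance two. So a step affects $\Delta^{O(1)}$ nodes, which we keep in a priority queue. A regular step has $d\leq5$ by Lemma~\ref{lem:stuck} and starts at most six simulations. By Lemma~\ref{lem:regular}, regular steps within a simulation, or within the rest of $K$, have smaller degree. Hence each node takes part in $O(1)$ simulations. This completes the proof of Theorem~\ref{thm:five}.

\section{Maximum Degree $\Delta=4$}
\label{sect:four}

For $\Delta=4$ we have $s_2=0$, so steps of degree two have nothing to spare. The rule \pairgreedy in Figure~\ref{fig:pair} makes up for this with coin flips.

\begin{theorem}
\label{thm:four}
For $\Delta=4$, the randomized algorithm \pairgreedy has approximation ratio $\rho(4)=\frac85$. It runs in polynomial time.
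\end{theorem}

Here $D=5$ and $C=8$. Equation \eqref{eq:sigma} reads $\sigma=\beta(d,k)+X+M+e$, and we need the following values of $\beta$.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|ccccc}
 & $d=0$ & $d=1$ & $d=2$ & $d=3$ & $d=4$\\\hline
$k=0$ & $4$ & $2$ & $2$ & $4$ & $8$\\
$k=1$ & $3$ & $0$ & $-1$ & $0$ & $3$\\
$k=2$ & & & $-2$ & $-2$ & \\
$k=3$ & & & & $-2$ &
\end{tabular}
\end{center}

\paragraph{Organization of the Proof.}
An isolated triangle can have cost nine, but it yields only one step. In Section~\ref{sect:bad} we correct the potential for such components and identify \emph{routine} steps, which never lose. In Section~\ref{sect:black} we show that a step at a black root produces a gain. In Section~\ref{sect:pairs} we find two candidates such that any loss at one is offset by a gain at the other. Section~\ref{sect:fourtotal} adds up the expected balances.

\subsection{Bad Components and Routine Steps}
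\label{sect:bad}

A \emph{triangle tree} is a connected graph consisting of $t\geq1$ disjoint triangles and $t-1$ further edges. A component is \emph{bad} if it is a triangle tree of cost $8t+1$.

\begin{lemma}
\label{lem:bad}
A bad component has a black node of degree two and at least two white nodes of degree two. Each of its edges with two white ends lies in a triangle.
\end{lemma}
\begin{proof}
An isolated triangle costs nine if it has a black node, and six otherwise. Each further edge lowers the cost by its number of white ends. So the cost is $8t+1$ only if each triangle has a black node and each further edge has exactly one black end. Then one of the $t$ black nodes meets none of the $t-1$ further edges. For $t=1$ both white nodes have degree two. For $t\geq2$ there are two triangles that meet only one further edge, and each has a white node of degree two.
\qed
\end{proof}

Let $\Psi(H)$ be $\Phi(H)$ minus the number of bad components. A bad component has a white node of positive cost, so we still have $\Psi(G)\geq5\alpha(G)$ if a maximum independent set is black. The \emph{corrected balance} of the step at $v$ is
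\[
\tau(v)=8-\big(\Psi(H)-\Psi(H-N[v])\big)\,.
\]
If the step creates $c$ new bad components, then $\tau=\sigma-c$, except that $\tau=\sigma-c+1$ if $v$ itself lies in a bad component.

A node is \emph{easy} if it has degree at most one, or has degree two and lies in a triangle. A graph without easy nodes is \emph{reduced}. A reduced graph has no bad component, and a graph that is not reduced has an easy candidate. We often use the following fact.
\begin{enumerate}[label=(T),leftmargin=3em]
\item If a triangle tree component arises from a reduced graph, then each of its nodes of degree two has lost a neighbor on the way.
\end{enumerate}
Consider a step in a reduced graph. By (T) and Lemma~\ref{lem:bad}, each new bad component receives two outer edges at white nodes. It also receives an outer edge at a black node, and this edge starts in $W\setminus\{v\}$. With Lemma~\ref{lem:balance} we obtain
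\begin{align}
\tau&\geq\beta(d,k)+X_W+\lceil(X_S+M+e)/2\rceil&&\text{if }k\leq1\,,\label{eq:kone}\\
\tau&=X-2&&\text{if }k=d\in\{2,3\}\,.\label{eq:kd}
\end{align}

\begin{definition}
A step is \emph{routine} if its root is easy, or if the graph is reduced and the root has degree two and excess at least two. A non-empty graph that admits no routine step is \emph{blocked}.
\end{definition}

\begin{lemma}
\label{lem:routine}
Every routine step has $\tau\geq0$.
\end{lemma}
\begin{proof}
In a reduced graph this follows from \eqref{eq:kone} and \eqref{eq:kd}. A step at an easy root has $k\leq1$ and exactly $X$ outer edges, so $c\leq X$. If $d\leq1$, then $\sigma\geq X$. If $d=2$, then $\sigma\geq X-1$, and we are done unless $\sigma=X-1$ and $c=X$.

In this case each outer edge leads to its own bad component, say with $t_i$ triangles. So the component of the root was a triangle tree of cost $(8-\sigma)+\sum_i(8t_i+1)=8(1+\sum_it_i)+1$. It was bad, and $\tau=\sigma-c+1=0$.
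\qed
\end{proof}

\subsection{Black Roots Produce a Gain}
\label{sect:black}

In a blocked graph, the \emph{move at} a candidate $v$ consists of the step at $v$ and, if there is one afterwards, a single routine step. The routine step is chosen by a fixed order of the nodes. Let $\mu(v)$ be the total corrected balance of the move. Lemma~\ref{lem:routine} gives $\mu(v)\geq\tau(v)$.

\begin{lemma}
\label{lem:gain}
Let $H$ be blocked with $d\in\{2,3\}$, and let $v$ be a black candidate. Let $y$ be a node at distance two from $v$. Assume that $y$ is white, or that $\deg(y)=3$ and all neighbors of $y$ outside $N[v]$ have degree at least three. Then
\[
\mu(v)\geq X(v)\quad\text{if }d=2\,,\qquad\text{and}\qquad\mu(v)\geq X(v)+1\quad\text{if }d=3\,.
\]
\end{lemma}
\begin{proof}
We have to show $\mu(v)\geq\beta(d,1)+X(v)+1$. By \eqref{eq:kone} we have $\tau(v)\geq\beta(d,1)+X(v)+\lceil e/2\rceil$, so assume $e=0$. Then all nodes at distance two from $v$ are black, and no remaining white node loses a neighbor. After the step, $y$ has degree at most two and its neighbors have degree at least three. So a routine step exists. We show that the routine step taken, with root $r$, has $\tau\geq1$.

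The node $r$ has lost a neighbor, since otherwise $H$ would admit a routine step. So $r$ is black, and its neighbors have the same degrees as in $H$. As $H$ is reduced, these degrees are at least two, and at least three if $r$ now lies in a triangle. Hence $r$ has excess at least one if its degree is one, and at least two if its degree is two. For each degree $0$, $1$ or $2$, the step at $r$ thus has $\sigma\geq1+e'$, where $e'$ counts its outer edges with two white ends.

During the whole move, remaining white nodes lose neighbors only over these $e'$ edges. By (T) and Lemma~\ref{lem:bad}, at most $e'/2$ bad components arise.
\qed
\end{proof}

\subsection{Balanced Pairs}
\label{sect:pairs}

\begin{definition}
Two equal or adjacent candidates $u,v$ of a blocked graph form a \emph{balanced pair} if $\mu(u)+\mu(v)\geq0$ holds for every coloring.
\end{definition}

We show that a blocked graph has a balanced pair as soon as some candidate has positive excess. In this case $d$ is two or three.

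\begin{lemma}
\label{lem:pairtwo}
A blocked graph with $d=2$ and a candidate of positive excess has a balanced pair.
\end{lemma}
\begin{proof}
All candidates have excess at most one and lie in no triangle. Let $v$ be a candidate with $X(v)=1$. By \eqref{eq:kone} and \eqref{eq:kd} we have $\tau(v)\geq0$ unless both neighbors of $v$ are black, in which case $\tau(v)=-1$.

First assume that, for some such $v$, the step at $v$ leaves a node of degree at most one. Let both neighbors of $v$ be black. Then the remaining black nodes keep their degrees, so the next root is white. If it is isolated or has a white neighbor, then its step has $\sigma\geq2+X$ and $c\leq X$. If it has a black neighbor, then $\sigma\geq X\geq1$, and $c=0$ by (T), because no remaining black node has lost a neighbor. Either way this step donates the missing unit, and $v,v$ is a balanced pair.

Now assume that no step at a candidate of excess one leaves a node of degree at most one. Let $v$ have the neighbors $u$ and $x$, of degree two and three. Let $y\neq x$ be the other neighbor of $u$. The step at $v$ lowers the degrees of $y$ and of the nodes in $N(x)\setminus\{v\}$, so all of them have degree at least three. In particular $X(u)=1$, and the roles of $u$ and $v$ are symmetric.

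If $\mu(v)<0$, then $\mu(v)=-1$ and $u$ is black. Lemma~\ref{lem:gain}, applied to $u$ and the node $x$ at distance two, gives $\mu(u)\geq1$. So $u,v$ is a balanced pair.
\qed
\end{proof}

\begin{lemma}
\label{lem:pairthree}
A graph with $d=3$ and a candidate of positive excess has a balanced pair.
\end{lemma}
\begin{proof}
The graph is blocked. Call a coloring \emph{losing for} a candidate $v$ if $\tau(v)<0$. If $v$ has no losing coloring, then $v,v$ is a balanced pair. So we assume that every candidate has one.

By \eqref{eq:kone}, a losing coloring has $k\in\{2,3\}$. For $k=3$ we have $\tau=X-2$. For $k=2$ write $W=\{v,x\}$. The node $x$ has $X_W+M$ outer edges, and $e$ of them end in white nodes. So $c\leq X_W+M-e$, and
\[
\tau=X+M+e-2-c\geq X_S+2e-2\,.
\]
Hence $\tau\geq-2$ always holds, and a losing coloring with $k=2$ satisfies
\begin{equation}
\label{eq:losing}
e=0\,,\qquad X_S\leq1\,,\qquad c\geq X+M-1\,.
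\end{equation}

Call a candidate a \emph{corner} if its neighborhood spans exactly one edge. The ends of this edge are its \emph{mates}, and its third neighbor is its \emph{stem}. In a losing coloring for a corner, the stem and exactly one mate are black, and $M=1$. We establish three facts.

\medskip
\noindent\textbf{(A)} \emph{If a losing coloring for $v$ has $W=\{v,x\}$ and $c\geq1$, then $x$ is the stem of a corner outside $N[v]$.}

Let $b$ be a black node of degree two in a new bad component. By (T) it has lost a neighbor, which can only be $x$. Its two other neighbors are adjacent and white. Since $e=0$, they are not adjacent to $x$.

\medskip
\noindent\textbf{(B)} \emph{A candidate that lies in a triangle is a corner, and no edge of this triangle lies in a second triangle.}

Suppose that the mates of a corner have a second common neighbor. In a losing coloring for the corner this neighbor is white and adjacent to the white mate, contrary to $e=0$. So the second statement holds for corners.

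Now let $v$ be any candidate in a triangle. A losing coloring for $v$ has $k=2$, and $N(v)$ spans $2-M\geq1$ edges. Suppose that $M=0$. Since $X_S\leq1$, we can write $S=\{u,s\}$ with $\deg(u)=3$. The outer edge of $u$ ends in a white node, which is not adjacent to $x$ because $e=0$. So $u$ is a corner whose mates $v$ and $x$ have the second common neighbor $s$. This was just excluded, so $M=1$ and $v$ is a corner.

\medskip
\noindent\textbf{(C)} \emph{Let $b$ be a corner whose stem lies in a triangle that contains a candidate. In each losing coloring for $b$ we have $\tau(b)=-1$, and the white mate of $b$ has degree three.}

Let $y,y'$ be the two other nodes of the triangle at the stem. They lie outside $N[b]$, and they are white because the stem is black. By (B), the edge $\{y,y'\}$ lies in no triangle after the step at $b$. So $y$ and $y'$ belong to no bad component, by Lemma~\ref{lem:bad}. Of the $3+X_S$ outer edges that end in white nodes, at most $1+X_S$ therefore enter bad components. Thus $2c\leq1+X_S$, which gives $c\leq X_S$ and $\tau(b)=X-1-c\geq X_W-1$. This proves (C).

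\medskip
\noindent\textbf{Case 1:} \emph{Some corner $v$ has positive excess.}
Take a losing coloring for $v$. By \eqref{eq:losing} and (A), the white mate $x$ of $v$ is the stem of a corner $b$. If $\deg(x)=4$, then $b$ has positive excess and (C) applies to $b$. We then start over with $b$ in place of $v$, and the new white mate has degree three. So we may assume $\deg(x)=3$.

By (B), $x$ is a corner. The edge $\{x,b\}$ lies in no triangle, so $x$ and $b$ are stems of each other, and (C) applies to both. Consider any coloring with $\mu(x)<0$. Then $\mu(x)=-1$, the node $b$ is black, and the white mate of $x$ is at distance two from $b$. Lemma~\ref{lem:gain} gives $\mu(b)\geq1$. By symmetry, $x,b$ is a balanced pair.

\medskip
\noindent\textbf{Case 2:} \emph{All corners have excess zero.}
Let $v$ be a candidate of positive excess. By (B) it lies in no triangle.

Suppose that a losing coloring for $v$ has $k=2$. Then $M=2$, and $c\geq2$ by \eqref{eq:losing}. By (A) the white neighbor $x$ is the stem of a corner, so $\deg(x)=3$. Hence $X_S=1$, say $S=\{p,s\}$ with $\deg(p)=4$ and $\deg(s)=3$. The new bad components have at least four white nodes of degree two. Each was adjacent to $p$ or $s$, and none to $x$. As $s$ has only two outer edges, one of them lost only the neighbor $p$. Before the step, this node was a candidate in a triangle with positive excess, a contradiction.

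So every losing coloring for $v$ has $k=3$, and $X(v)=1$. Let $u$ and $u'$ be the two neighbors of $v$ of degree three, named such that $u$ lies in a triangle if $u'$ does. We show that $u,v$ is a balanced pair.

If $\mu(v)<0$, then $\mu(v)=-1$ and $u$ is black. The node $u'$ is at distance two from $u$, so Lemma~\ref{lem:gain} gives $\mu(u)\geq1$.

Finally let $\mu(u)<0$, and consider the step at $u$. Suppose that $v$ is white. Then $k=2$, and $M=2$ since $v$ lies in no triangle. So $u$ lies in no triangle. By \eqref{eq:losing} and (A), $v$ is the stem of a corner, which must be $u'$. This contradicts our naming, so $v$ is black. The two other neighbors of $u$ are at distance two from $v$. If $k=2$, one of them is white. If $k=3$, then $X(u)\leq1$, and one of them has degree three. Lemma~\ref{lem:gain} gives $\mu(v)\geq2$, whereas $\mu(u)\geq-2$.
\qed
\end{proof}

\subsection{All Runs Are Balanced in Expectation}
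\label{sect:fourtotal}

\begin{figure}[htbp]
\centering
\begin{minipage}{.85\textwidth}
\footnotesize
\begin{alltt}
while the graph has a node:
   if there is a routine step:
      perform it
   else if some candidate has positive excess:
      find a balanced pair \(u,v\)
      flip a fair coin and perform the move at \(u\) or at \(v\)
   else:
      take a candidate \(v\) and its component \(K\)
      for each \(x\in{}N[v]\) simulate PairGreedy on \(K-N[x]\)
      take an \(x\) with the longest simulated run
      perform the step at \(x\) and then this run
\end{alltt}
\end{minipage}
\caption{The \pairgreedy algorithm}
\label{fig:pair}
\end{figure}

By Lemmas~\ref{lem:pairtwo} and~\ref{lem:pairthree} the algorithm in Figure~\ref{fig:pair} is well defined. By Lemma~\ref{lem:regular} it picks a node of minimum degree in every step, also in the third branch. Let $\bar g(H)$ be its expected number of steps on $H$.

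\begin{lemma}
We have $8\,\bar g(H)\geq\Psi(H)$ for each graph $H$ and each coloring.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. The first two branches have non-negative expected corrected balance, by Lemma~\ref{lem:routine} and the definition of a balanced pair.

In the third branch $H$ is reduced and $K$ is $d$-regular. Since $\Psi$ is additive over components, it suffices to show that $K$ yields at least $\Psi(K)/8$ steps in expectation. If $d=2$, then $K$ is a cycle of length $\ell\geq4$. Every run of \greedy on $K$ has $\lfloor\ell/2\rfloor$ steps, and $\Psi(K)\leq2\ell+3\lfloor\ell/2\rfloor\leq8\lfloor\ell/2\rfloor$. If $d\geq3$, choose $x\in N[v]$ with $k\leq1$ as in Lemma~\ref{lem:total}. Then $\tau(x)\geq0$ by \eqref{eq:kone}, and induction gives $8(1+\bar g(K-N[x]))\geq\Psi(K)$. The longest simulated run is at least as long as the one for $x$.
\qed
\end{proof}

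This gives the ratio in Theorem~\ref{thm:four}. As for the running time, $\mu(v)$ depends only on the colors of the nodes deleted by the move, of their neighbors, and of the triangle tree components left behind. A triangle tree with $t$ triangles has at least $t+2$ nodes of degree two, so by (T) these are $O(1)$ nodes in total. Hence each of the $O(n)$ pairs can be tested by trying $O(1)$ colorings. By Lemma~\ref{lem:regular}, simulations are nested to depth at most three. This completes the proof of Theorem~\ref{thm:four}.

\begin{remark}
The output size $g$ is an integer with $g\leq n$ and $\mathbb E[8g]\geq5\alpha(G)$. So $8g\geq5\alpha(G)$ holds with probability at least $\frac1{8n}$, and the best of $O(n\log n)$ runs achieves it with high probability.
\end{remark}

\section{Inapproximability Results}
\label{sect:hard}

In the following instances all candidates have the same closed neighborhood, except in a bounded number of final steps. So the tie-breaking rule has no influence.

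\begin{theorem}
\label{thm:hard}
For each $\Delta\geq4$ and $\varepsilon>0$ there is a graph $G$ of degree at most $\Delta$ such that every run of \greedy on $G$ has a number $g$ of steps with $\alpha(G)/g\geq\rho(\Delta)-\varepsilon$.
\end{theorem}
\begin{proof}
A \emph{$(k,w)$-block} consists of an independent set of $k$ black nodes, a clique of $w$ white nodes, and all edges between the two. Let $q=\lfloor D/3\rfloor$. We define a number $z$ and a sequence of $D$ blocks, called a \emph{period}.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|l}
$D$ & $z$ & blocks of a period\\\hline
$3q$ & $q$ & $3q$ of type $(q,q)$\\
$3q+1$ & $q$ & $2q+1$ of type $(q,q+1)$ and $q$ of type $(q+1,q)$\\
$3q+2$ & $q+1$ & $q+1$ of type $(q,q+1)$ and $2q+1$ of type $(q+1,q)$
\end{tabular}
\end{center}
We have $z\geq2$, each block satisfies $k+w+z=D$, and summing over a period gives
\[
\sum k=C\qquad\text{and}\qquad\sum k^2=\sum wz\,.
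\]
For $\Delta=4$ we order the period as $(2,1),(1,2),(2,1),(1,2),(2,1)$. For $\Delta\geq5$ we have $q\geq2$ and take any order. Now line up copies of the period, indexed by the integers. Whenever a $(k,w)$-block is followed by a $(k',w')$-block, we have $k^2\geq w'$.

Give each black node of a $(k,w)$-block $k$ \emph{plugs}, and give each white node $z$ \emph{sockets}. Each edge between two blocks will use one plug and one socket. First join each white node to a black node of the preceding block, which is possible since $k^2\geq w'$. Each period now has the same number $r$ of free plugs and of free sockets. For $1\leq i\leq r$, join the $i$-th free plug of period $p$ to the $i$-th free socket of period $p+1+i$. These edges lead to distinct periods beyond $p+1$, so no parallel edges arise.

Keep only the periods $1,\dots,m$. Join each plug that led beyond period $m$ to one node of a new clique on $\Delta$ nodes. The number of these cliques is bounded independently of $m$. This is the graph $G$.

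Put $d=\Delta-z\leq\Delta-2$. Black nodes have degree $k+w=d+1$. A white node of a block has $d$ neighbors in its block and at most $z$ in earlier blocks. The nodes of the new cliques have degree $\Delta-1$ or $\Delta$. So all degrees are at most $\Delta$.

Assume that the first $j<mD$ steps have deleted exactly the first $j$ blocks. The white nodes of block $j+1$ then have degree $d$. All other nodes have degree at least $d+1$: the remaining black nodes have lost no neighbor, the white nodes of later blocks still have a neighbor in the preceding block, and the new cliques are intact. So the next step deletes exactly block $j+1$.

Hence every run has $mD+O(1)$ steps. The black nodes form an independent set of size $mC$, and the statement follows for large $m$.
\qed
\end{proof}

\section{Conclusion}

Together with the case $\Delta=3$ from \cite{HY,KMZ}, our results determine the best approximation ratio of \greedy for every degree bound $\Delta\geq3$. It equals $\lfloor(\Delta+1)^2/3\rfloor/(\Delta+1)$, and in the worst case an efficient tie-breaking rule is as good as an oracle. Our rules also approximate the best run of \greedy on a given graph within $\rho(\Delta)$, which matches the hardness bound of \cite{KMZ} up to its lower order terms.

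\inlineheading{Open Questions.}
Our rule for $\Delta=4$ uses randomness. Can a deterministic polynomial time rule attain $\frac85$?

What is the ratio of uniformly random tie-breaking for $3\leq\Delta\leq10$?

\end{document}
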